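\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\uu}{\mathfrak u}
\newcommand{\rr}{\mathfrak r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Powers of countably compact algebras]{A ZFC theorem for powers of countably compact groups, rings and $\sigma$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


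\begin{abstract}
Let $\kappa\le\bb$ be a cardinal of uncountable cofinality. We construct in ZFC a $\sigma$-algebra on a set of size $\cc$ with the following property. For every compact metrizable space $A$ with at least two points, the space $G\subseteq A^{\cc}$ of measurable functions has $G^\gamma$ countably compact for all $\gamma<\kappa$, while $G^\kappa$ is not countably compact. For finite $A$ we obtain such a $G$ for every finite $\kappa\geq 2$ as well. The space $G$ is closed under every Borel operation on $A$. The following all hold in ZFC:

$a)$ Comfort's Question 477 on powers of topological groups has a positive answer for every $\kappa\le\bb$ of uncountable cofinality.

$b)$ Countable compactness is not productive in any variety that contains a non-trivial compact metrizable algebra. In particular, there is a countably compact Boolean ring whose square is not countably compact.

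$c)$ There is a group that admits a countably compact group topology although its square admits none.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Products of countably compact groups and convergent sequences}

Nov\'ak \cite{No53} and Terasaka \cite{Te52} found two countably compact spaces whose product is not pseudocompact. Algebraic structure can prevent this: by the theorem of Comfort and Ross \cite{CoRo66}, products of pseudocompact groups are pseudocompact. In 1966 Comfort asked whether a group structure also makes countable compactness productive.

Van Douwen \cite{vD80} gave a negative answer under Martin's Axiom, and reduced the problem to finding an infinite countably compact Boolean group without non-trivial convergent sequences. Hart and van Mill \cite{HvM91} gave a counterexample that has convergent sequences, using Martin's Axiom for countable posets. The problem was settled in ZFC by Hru\v s\'ak, van Mill, Ramos-Garc\'\i a and Shelah \cite{HMRS21}, who built the group that van Douwen had asked for. Trianon Fraga and Rodrigues \cite{FrRo26} have since built torsion-free groups of this kind and solved Wallace's problem. Further ZFC examples appear in \cite{RST26}.

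These ZFC constructions prescribe the limits of independent sequences in an Abelian group, and they destroy all convergent sequences. They therefore leave open whether a richer structure could restore productivity. For instance, every infinite subring of $({\mathbb Z}_2)^Z$ contains a sequence of non-zero orthogonal elements, and that sequence converges to $0$.

\subsection{Comfort's question on powers}

Let us say that a space $X$ \emph{first fails at} $\kappa$ if $X^\gamma$ is countably compact for all $\gamma<\kappa$ and $X^\kappa$ is not. Question 477 of \cite{Co90} is the following.

\begin{question}[Comfort]
For each cardinal $\kappa\le 2^{\cc}$, is there a topological group that first fails at $\kappa$?
\end{question}

Tomita \cite{To05} answered it positively from $2^{\cc}$ selective ultrafilters and $2^{<2^{\cc}}=2^{\cc}$. In \cite{To19} he combined a transfer theorem with the group of \cite{HMRS21} to obtain a positive answer in ZFC for $\kappa\le\omega_1$. We know of no published ZFC example beyond $\omega_1$.

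\subsection{A theorem for arbitrary algebraic structures}

We show that no algebraic structure makes countable compactness productive. Let $\cA$ be a $\sigma$-algebra on a set $Z$ and let $A$ be a compact metrizable space. Write $G(\cA,A)\subseteq A^Z$ for the space of $\cA$-measurable functions, with the topology of pointwise convergence. It is closed under the pointwise action of every Borel map $A^m\to A$, $m\le\omega$. So it is a topological group, ring, lattice or convex set whenever $A$ is one.

Our main results are proved in ZFC, with $|Z|=\cc$ and $|A|\ge2$.

\begin{enumerate}
\item For every $\kappa\le\bb$ of uncountable cofinality there is $\cA$ such that $G(\cA,A)$ first fails at $\kappa$ for every $A$ (Theorem \ref{thm.uncountable}).
\item There are $\cA_0,\cA_1$ such that, for every $A$, the $\gamma$-th powers of $G(\cA_0,A)$ and of $G(\cA_1,A)$ are countably compact for all $\gamma<\bb$, but the product of the two spaces is not (Theorem \ref{thm.two}).
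\item For finite $A$ and finite $\kappa\ge2$ there is $\cA$ such that $G(\cA,A)$ first fails at $\kappa$ (Theorem \ref{thm.finite}).
\end{enumerate}

Here $\bb$ is the bounding number. It is at least $\omega_1$ and can be arbitrarily large, so (1) is new already for groups. From $\kappa$ P-points, no two of them nearly coherent, we also obtain (1) for any regular uncountable $\kappa$ (Theorem \ref{thm.ppoints}). Our method does not reach infinite cardinals of countable cofinality.

The proof does not use a group without convergent sequences. As in the classical examples, we close families of sequences under ultrafilter limits and keep certain limits out. A free ultrafilter does not have the Baire property, so it cannot be computed from finitely many bits of its argument. We attach to each new function a finitary approximation, called its shadow. The function agrees with its shadow at all points that obey certain rules on certain intervals of $\omega$. Section 2 provides enough ultrafilters for the intervals of different stages to be disjoint.

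Several ideas come from earlier work. The plan of fixing the ultrafilters in advance, and then meeting countably many requirements on disjoint large sets, is that of \cite{HMRS21}. Weak P-points were used to obtain large countably compact groups in \cite{ToTF22}. Taking limits of a discrete sequence of ultrafilters to get many that are not nearly coherent is an idea of Banakh and Blass \cite{BaBl06}. The maximal filter in Lemma \ref{lem.shadow} is a standard device from the theory of maximal topologies \cite{vD93}.

\section{Ultrafilters on interval partitions}

\subsection{Separated families}

All spaces are Hausdorff. For the cardinals $\bb,\dd,\rr,\uu$ we refer to \cite{Bl10}. An interval partition $\Pi=(\Pi_j)_{j<\omega}$ of $\omega$ is always listed in increasing order. A partition $Q$ \emph{dominates} $\Pi$ if almost every interval of $Q$ contains an interval of $\Pi$. We use the following known facts.

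\begin{enumerate}
\item[(F1)] There are partitions $Q^\beta$, $\beta<\dd$, such that each countable set of interval partitions is dominated by a single $Q^\beta$ \cite{Bl10}. We fix them.
\item[(F2)] A free ultrafilter with a base of size less than $\dd$ is a P-point \cite{Ke76}.
\item[(F3)] $\rr\ge\min\{\uu,\dd\}$ \cite{Au04}.
\item[(F4)] There are $2^{\cc}$ weak P-points in $\omega^*$ \cite{Ku80}. Countably many distinct weak P-points form a discrete set, so they have pairwise disjoint members.
\end{enumerate}

\begin{notation}
For $J\subseteq\omega$ put $\Pi[J]=\bigcup_{j\in J}\Pi_j$. Let $(\Pi^i)_{i\in I}$ be interval partitions, repetitions allowed. Free ultrafilters $(\cS_i)_{i\in I}$ on $\omega$ \emph{separate} them if, for every countable $C\subseteq I$, there are $J_i\in\cS_i$ such that the sets $\Pi^i[J_i]$, $i\in C$, are pairwise disjoint.
\end{notation}

It is enough to make these sets pairwise almost disjoint. Indeed, we can then enumerate $C$ and remove from each set the finitely many intervals that meet an earlier one.

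\subsection{Existence in ZFC}

The argument splits into two cases.

\begin{lemma}\label{lem.small.u}
If $\uu<\dd$, then any partitions $(\Pi^\alpha)_{\alpha<\dd}$ can be separated.
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\cU$ with a base $\mathcal B$ of size less than $\dd$. We first note that every family of fewer than $\dd$ increasing functions is bounded modulo $\cU$. The functions $n\mapsto F(\min (B\setminus n))$, for $F$ in the family and $B\in\mathcal B$, are not dominating. So some increasing $g$ exceeds each of them infinitely often. Then $\{n:g(n)>F(n)\}$ meets every $B\in \mathcal B$, and hence belongs to $\cU$.

We can therefore choose strictly increasing functions $g_\alpha$ by recursion so that, writing $K^\alpha_n=\Pi^\alpha_{g_\alpha(n)}$,
\[
U_{\alpha\beta}=\{n:\max K^\beta_n<\min K^\alpha_n\}\in\cU\qquad(\beta<\alpha<\dd).
\]
Let $\cS_\alpha=g_\alpha(\cU)$.

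Fix $\beta<\alpha$. Join $n,n'\in U_{\alpha\beta}$ by an edge if $K^\alpha_n\cap K^\beta_{n'}\ne\emptyset$. There are no loops. Any $k$ vertices span at most $2k$ edges, because the non-empty intersections are pairwise disjoint and each begins at the left endpoint of one of $2k$ intervals. So every finite subgraph has a vertex of degree at most $4$ and can be coloured with five colours. By compactness the whole graph can be too, and some colour class $U'_{\alpha\beta}$ is in $\cU$. Then $K^\alpha_n\cap K^\beta_{n'}=\emptyset$ for all $n,n'\in U'_{\alpha\beta}$.

Let $C\subseteq\dd$ be countable. By (F2) there is $U\in\cU$ almost contained in $U'_{\alpha\beta}$ for all $\beta<\alpha$ in $C$. The sets $\Pi^\alpha[g_\alpha[U]]$, $\alpha\in C$, are pairwise almost disjoint.
\end{proof}

\begin{lemma}\label{lem.large.u}
If $\dd\le\uu$, then any partitions $(\Pi^\alpha)_{\alpha<\dd}$ can be separated.
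\end{lemma}

\begin{proof}
By (F3), $\dd\le\rr$. We build free ultrafilters $\cV_m$, $m<\omega$, and sets $V_{\beta,m}\in\cV_m$, $\beta<\dd$, such that
\begin{enumerate}
\item[$(*)$] if $m\ne m'$, no union of three consecutive intervals of $Q^\beta$ meets both $V_{\beta,m}$ and $V_{\beta,m'}$.
\end{enumerate}

Start with the cofinite filter for each $m$. At step $\beta$ we have filter bases $\mathcal B_m$ of size at most $|\beta|+\omega<\rr$. Given an interval partition $P$, consider the infinite sets $\{j:P_j\cap B\ne\emptyset\}$ for $B\in\bigcup_m\mathcal B_m$. Splitting them all simultaneously, and repeating this $\omega$ times, gives pairwise disjoint sets $X_m$, each meeting all of them in infinite sets. So $P[X_m]$ can be added to $\mathcal B_m$.

Do this in turn for the two partitions obtained by grouping the intervals of $Q^\beta$ in fours, starting at index $0$ and at index $2$. Let $V_{\beta,m}$ be the intersection of the two sets added to $\mathcal B_m$. Any three consecutive intervals lie in one group, so $(*)$ holds. At the end extend each $\mathcal B_m$ to an ultrafilter $\cV_m$.

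Choose distinct weak P-points $\cW_\alpha$, $\alpha<\dd$. Let $\cS_\alpha$ be the image of $\cW_\alpha\text{-}\lim_m\cV_m$ under the map that sends $\Pi^\alpha_j$ to $j$. Given a countable $C$, choose pairwise disjoint $R_\alpha\in\cW_\alpha$, $\alpha\in C$, and choose $\beta$ such that $Q^\beta$ dominates all $\Pi^\alpha$, $\alpha\in C$. Put
\[
J_\alpha=\Big\{j:\Pi^\alpha_j\cap\bigcup_{m\in R_\alpha}V_{\beta,m}\ne\emptyset\Big\}\in\cS_\alpha .
\]
Almost every interval of $\Pi^\alpha$ meets at most two intervals of $Q^\beta$. Two intersecting intervals with this property lie within three consecutive intervals of $Q^\beta$. By $(*)$, the sets $\Pi^\alpha[J_\alpha]$ are pairwise almost disjoint.
\end{proof}

\begin{proposition}\label{prop.separation}
Every family $(\Pi^i)_{i\in I}$ of interval partitions with $|I|\le2^{\cc}$ can be separated.
\end{proposition}

\begin{proof}
List each $Q^\beta$ countably many times, with indices $(\beta,m)\in\dd\times\omega$. By the two lemmas this family is separated by some $\cS_{\beta,m}$. For $i\in I$ choose $\beta(i)$ and $h_i:\omega\to\omega$ such that $\Pi^i_{h_i(j)}\subseteq Q^{\beta(i)}_j$ for almost all $j$. Choose distinct weak P-points $\cW_i$ and put
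\[
\cS_i=h_i\big(\cW_i\text{-}\lim\nolimits_m\cS_{\beta(i),m}\big).
\]
This ultrafilter is free, since $h_i$ is finite-to-one.

Let $C\subseteq I$ be countable. Take $J_{\beta,m}\in\cS_{\beta,m}$, for $\beta\in\{\beta(i):i\in C\}$ and $m<\omega$, with the sets $Q^\beta[J_{\beta,m}]$ pairwise disjoint. Take pairwise disjoint $R_i\in\cW_i$, $i\in C$. Then $J_i=h_i[\bigcup_{m\in R_i}J_{\beta(i),m}]$ is in $\cS_i$, and the sets $\Pi^i[J_i]$ are pairwise almost disjoint.
\end{proof}

\section{Keeping an ultrafilter limit out of an algebra}

In this section $A$ and $\Sigma$ are finite sets with at least two elements. The elements of $\Sigma$ are called \emph{letters}. Put $Y=\Sigma^\omega$, $T=\Sigma^{<\omega}$ and $T_s=\{t\in T:s\subseteq t\}$. For a free ultrafilter $p$, define $L_p:Y\to\Sigma$ by
\[
L_p(y)=p\text{-}\lim\nolimits_n y(n).
\]

\subsection{Shadows}

A subset of $T$ is \emph{dense} if it meets every $T_s$, and \emph{open} if it is closed under extensions. A \emph{shadow} is a function $\varphi$ from a dense open subset of $T$ into $A$ such that $\varphi(t)=\varphi(s)$ whenever $s\in\dom\varphi$ and $s\subseteq t$.

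\begin{lemma}\label{lem.shadow}
One can assign a shadow $\widehat E$ to every function $E:T\to A$ so that the following holds. If $s\in\dom\widehat{E_i}$ for all $i<m$, then there is $t\supseteq s$ with $E_i(t)=\widehat{E_i}(s)$ for all $i<m$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be maximal among the filters on $T$ all of whose members are dense. Put $\widehat E(s)=v$ if $E$ is constantly $v$ on $H\cap T_s$ for some $H\in\mathcal H$. Finite intersections of members of $\mathcal H$ are dense. Hence $\widehat E$ is well defined and the stated property holds. The value $\widehat E(s)$ clearly passes to extensions of $s$.

It remains to see that $\dom\widehat E$ is dense. We claim that, given $B\subseteq T$ and $s\in T$, there are $s'\supseteq s$ and $H\in\mathcal H$ such that $H\cap T_{s'}$ is contained in $B$ or disjoint from $B$. Suppose the second alternative never occurs. Then $B'=B\cup(T\setminus T_s)$ has dense intersection with every member of $\mathcal H$. By maximality $B'\in\mathcal H$, and $B'\cap T_s\subseteq B$. This proves the claim. Now apply it to the fibres of $E$ in turn.
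\end{proof}

We also need to evaluate shadows at eventually constant points.

\begin{notation}
For $t\in T$ and $e\in\Sigma$, fix an ultrafilter $\cU_{t,e}$ on $T$ that contains all dense open sets and all the sets $T_{t^\frown e^k}$, $k<\omega$. For a shadow $\varphi$, let $\varphi\langle t,e\rangle$ be the value that $\varphi$ takes on a member of $\cU_{t,e}$.
\end{notation}

\subsection{Systems of limits}

Let $X$ be a set, whose members we call \emph{generators}. Suppose that each $x\in X$ carries a function $f_x:Y\to A$ and a shadow $\varphi_x$. A \emph{term} is a tuple $\tau=(H,x_0,\dots,x_{m-1})$, where $m\ge0$, $x_i\in X$, and $H:\Sigma^\ell\times A^m\to A$ for some $\ell<\omega$. It defines a function and a shadow by
\begin{align*}
f_\tau(y)&=H(y|\ell,f_{x_0}(y),\dots,f_{x_{m-1}}(y)),\\
\varphi_\tau(s)&=H(s|\ell,\varphi_{x_0}(s),\dots,\varphi_{x_{m-1}}(s)).
\end{align*}
The domain of $\varphi_\tau$ consists of those $s$ of length at least $\ell$ that lie in every $\dom\varphi_{x_i}$. The term is \emph{over} $D\subseteq X$ if all the $x_i$ are in $D$.

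\begin{notation}
We call $X$ a \emph{system of limits} if each $x\in X$ also carries an ordinal, called its \emph{stage}, and the following data:
\begin{enumerate}
\item[$i)$] terms $\tau^x_n$, $n<\omega$, whose generators have smaller stage;
\item[$ii)$] a free ultrafilter $q_x$ such that $f_x=q_x\text{-}\lim_n f_{\tau^x_n}$ pointwise;
\item[$iii)$] functions $E^x_e:T\to A$, $e\in\Sigma$.
\end{enumerate}
We write $\varphi^x_n$ for $\varphi_{\tau^x_n}$. A set $D\subseteq X$ is \emph{closed} if $\tau^x_n$ is over $D$ for all $x\in D$ and $n<\omega$. Every finite set of generators lies in a countable closed set.

An index $n$ is \emph{$(x,k)$-correct} if $\varphi^x_n\langle t,e\rangle=E^x_e(t)$ for all $e\in \Sigma$ and all $t$ with $|t|\le k$.

A letter $e$ is \emph{admissible for $x$ at $s$} if either $s\notin\dom\varphi_x$, or $\widehat{E^x_e}(s)$ is defined and equals $\varphi_x(s)$.
\end{notation}

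Let $\Phi\subseteq X$ be finite. A pair $k<k'$ is \emph{$\Phi$-wide} if the following hold for every letter $e$.

\begin{enumerate}
\item[(W1)] Each $s\in\Sigma^k$ has an extension $t$ with $|t|\le k'$ such that $E^x_e(t)=\widehat{E^x_e}(s)$ for all $x\in\Phi$ for which the right side is defined.
\item[(W2)] For each $t$ with $|t|\le k$, the node $t^\frown e^{k-|t|}$ has an extension $t'\in\Sigma^{k'}$ such that $\varphi^x_n(t')=\varphi^x_n\langle t,e\rangle$ for all $x\in\Phi$ and $n<k$.
\end{enumerate}

For fixed $\Phi$ and $k$, every sufficiently large $k'$ gives a $\Phi$-wide pair. For (W1) this follows from Lemma \ref{lem.shadow}. For (W2), the requirements on $t'$ define an open set that belongs to $\cU_{t,e}$. Note also that a $\Phi$-wide pair is wide for every subset of $\Phi$.

\subsection{Frames and schedules}

\begin{notation}
A \emph{frame} is a tuple $(a,a',b',b;\Phi)$ with $a<a'\le b'<b$ such that $(a,a')$ and $(b',b)$ are $\Phi$-wide. Its \emph{span} is $[a,b)$ and its \emph{core} is $[a',b')$. It \emph{serves} the pair $(x,n)$ if $x\in\Phi$, $n<b'$ and $n$ is $(x,a')$-correct.

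A point $y\in Y$ \emph{follows} the frame if, whenever $(x,n)$ is served and $y|a\in\dom\varphi_x$, the value $\varphi^x_n(y|b)$ is defined and equals $\varphi_x(y|a)$.

A \emph{schedule} for a closed set $D$ is a family of frames with pairwise disjoint spans such that, for each $x\in D$, the set of $n$ for which some frame serves $(x,n)$ belongs to $q_x$.
\end{notation}

\begin{lemma}\label{lem.frame}
Let $(a,a',b',b;\Phi)$ be a frame and let $s\in\Sigma^a$. Suppose that $e$ is admissible at $s$ for all $x\in\Phi$. Then $s$ has an extension $t'\in\Sigma^b$ that is constantly $e$ on the core and such that every $y\supseteq t'$ follows the frame.
\end{lemma}

\begin{proof}
Take $t$ from (W1) for $(a,a')$, and then $t'$ from (W2) for $(b',b)$. Since $|t|\le a'$, the node $t'$ is constantly $e$ on $[a',b')$. If $(x,n)$ is served and $s\in\dom\varphi_x$, then
\[
\varphi^x_n(t')=\varphi^x_n\langle t,e\rangle=E^x_e(t)=\widehat{E^x_e}(s)=\varphi_x(s).
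\]
The four equalities hold by (W2), correctness, (W1) and admissibility.
\end{proof}

\begin{lemma}\label{lem.truth}
Suppose that $y$ follows all but finitely many frames of a schedule for $D$. If $\tau$ is a term over $D$ and $y|m\in\dom\varphi_\tau$, then $f_\tau(y)=\varphi_\tau(y|m)$.
\end{lemma}

\begin{proof}
It suffices to prove, by induction on the stage of $x\in D$, that $f_x(y)=\varphi_x(y|m)$ whenever $y|m\in\dom\varphi_x$.

A frame serves only finitely many pairs, and $q_x$ is free. So for $q_x$-almost all $n$, the pair $(x,n)$ is served by a frame that has $a\ge m$ and is followed by $y$. For such $n$ we have $\varphi^x_n(y|b)=\varphi_x(y|m)$. The generators of $\tau^x_n$ lie in $D$ and have smaller stage. The induction hypothesis gives $f_{\tau^x_n}(y)=\varphi_x(y|m)$. Now take the $q_x$-limit.
\end{proof}

Say that $L_p$ is \emph{computed over} $D$ if there are finitely many terms $\tau_i$ over $D$ such that the values $f_{\tau_i}(y)$ determine $L_p(y)$ for all $y\in Y$.

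\begin{proposition}\label{prop.omit}
Fix a schedule for a closed set $D$ and a free ultrafilter $p$. Then $L_p$ is not computed over $D$ in either of the following cases.
\begin{enumerate}
\item[$A)$] The union of the spans is not in $p$, and for each frame and each $s\in\Sigma^a$ some letter is admissible at $s$ for all $x\in\Phi$.
\item[$B)$] The union of the cores is in $p$, and for each frame and each $s\in\Sigma^a$ at least two letters are admissible at $s$ for all $x\in\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given finitely many terms $\tau_i$ over $D$, choose $s$ in the domains of all the $\varphi_{\tau_i}$. We build $y,y'\supseteq s$ from left to right. On each frame with $a\ge|s|$ we use Lemma \ref{lem.frame}, so that both points follow it. At all remaining positions beyond $s$ we give $y$ and $y'$ different letters. In case $B)$ we also use different letters for $y$ and $y'$ on each core. This is possible because $y'$ has at least two letters available.

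In both cases $y(n)\ne y'(n)$ for $p$-almost all $n$, so $L_p(y)\ne L_p(y')$. But Lemma \ref{lem.truth} gives $f_{\tau_i}(y)=\varphi_{\tau_i}(s)=f_{\tau_i}(y')$ for all $i$.
\end{proof}

\section{Countably compact algebras of measurable functions}

\subsection{Reduction to $\sigma$-algebras}

We identify a $\sigma$-algebra $\cA$ on $Z$ with $G(\cA,\{0,1\})$. Recall that a product is countably compact if and only if, whenever one sequence is chosen in each factor, all of them have limits along a single free ultrafilter.

\begin{lemma}\label{lem.values}
Let $A$ be compact metrizable with at least two points.
\begin{enumerate}
\item[$a)$] $G(\cA,A)$ contains a closed copy of $\cA$.
\item[$b)$] To each sequence in $G(\cA,A)$ one can associate countably many sequences in $\cA$ such that, if these have $q$-limits in $\cA$, then the given sequence has a $q$-limit in $G(\cA,A)$.
\end{enumerate}
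\end{lemma}

\begin{proof}
For $a)$, take the functions with values in a fixed two-point set.

For $b)$, let $(g_n)$ be the sequence and let $O$ range over a countable base of $A$. We use the sequences $(g_n^{-1}[O])_n$. Suppose that they have $q$-limits $B_O\in\cA$, and let $g\in A^Z$ be the $q$-limit of $(g_n)$. Then $g^{-1}[O]\subseteq B_O\subseteq g^{-1}[\overline O]$. So $g^{-1}[U]=\bigcup\{B_O:\overline O\subseteq U\}\in\cA$ for every open $U$.
\end{proof}

The next lemma is the usual $\Sigma$-product construction.

\begin{lemma}\label{lem.glue}
Let $\kappa$ be uncountable and let $\cA_\xi$, $\xi<\kappa$, be $\sigma$-algebras on $Y$ that contain the singletons. Suppose that any fewer than $\kappa$ sequences, each lying in some $\cA_\xi$, have limits in their respective algebras along a single free ultrafilter. Suppose also that $\prod_{\xi<\kappa}\cA_\xi$ is not countably compact.

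Then there is a $\sigma$-algebra $\cA$ on $\kappa\times Y$, containing the singletons, such that $G(\cA,A)$ first fails at $\kappa$ for every compact metrizable $A$ with at least two points.
\end{lemma}

\begin{proof}
Let $\cA$ consist of the sets $B$ whose sections $B_\xi$ lie in $\cA_\xi$ and for which one of the sets $\{\xi:B_\xi\ne\emptyset\}$, $\{\xi:B_\xi\ne Y\}$ is countable.

For a sequence in $\cA$, all but countably many $\xi$ give one and the same sequence of sections, with values in $\{\emptyset,Y\}$. So its $q$-limit is in $\cA$ as soon as the sequences of sections at the countably many other $\xi$ have $q$-limits in $\cA_\xi$. Together with Lemma \ref{lem.values} $b)$, this shows that $G(\cA,A)^\gamma$ is countably compact for $\gamma<\kappa$.

The members of $\cA$ contained in $\{\xi\}\times Y$ form a closed copy of $\cA_\xi$. By Lemma \ref{lem.values} $a)$, $G(\cA,A)^\kappa$ contains a closed copy of $\prod_\xi\cA_\xi$.
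\end{proof}

\subsection{The recursion}

We build a system of limits in which every generator also has a \emph{label}. A term has label $\xi$ if all its generators do. A \emph{task} is a non-empty indexed family of pairs $(\xi,(\tau_n)_{n<\omega})$, where each $\tau_n$ is a term of label $\xi$. The same recursion is carried out in three settings.

\begin{enumerate}
\item[(I)] $A=\Sigma=\{0,1\}$, and the labels are the ordinals below a cardinal $\kappa\le\bb$ of uncountable cofinality. The allowed tasks are those of size less than $\kappa$.
\item[(II)] $A=\Sigma=\{0,1\}$, and the labels are $0$ and $1$. The allowed tasks are those of size less than $\bb$ that use only one label.
\item[(III)] $A$ is finite, $1\le M<\omega$, $\Sigma=A^{M+1}$, and there is only one label. The allowed tasks are those of size $M$.
\end{enumerate}

By Proposition \ref{prop.separation}, fix ultrafilters $\cS_{\Pi,\alpha}$ that separate the family whose member at index $(\Pi,\alpha)$ is $\Pi$. Here $\Pi$ ranges over all interval partitions and $\alpha<2^{\cc}$.

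At each stage $\alpha<2^{\cc}$ we treat one allowed task built from earlier generators. Since $(2^{\cc})^{\cc}=2^{\cc}$ and $\cf(2^{\cc})>\cc$, the usual bookkeeping ensures that every allowed task of the final system is treated.

Consider stage $\alpha$. For each entry $(\xi,(\tau_n)_n)$ of the task, introduce a new generator $x$ of stage $\alpha$ and label $\xi$, with $\tau^x_n=\tau_n$. Let $X_\alpha$ be the set of these generators.

\smallskip

{\bf Step 1.} Take any free ultrafilter $r$ and put
\[
E^x_e(t)=r\text{-}\lim\nolimits_n\varphi^x_n\langle t,e\rangle .
\]
For every finite $\Phi\subseteq X_\alpha$ and every $k$, infinitely many $n$ are $(x,k)$-correct for all $x\in\Phi$, since these $n$ form a member of $r$.

\smallskip

{\bf Step 2.} In settings (I) and (II), put $\varphi_x=\widehat{E^x_0}$. The letter $0$ is then admissible for $x$ at every node.

In setting (III), let $\Delta$ be the intersection of the domains of the finitely many shadows $\widehat{E^x_e}$, for $x\in X_\alpha$ and $e\in\Sigma$. It is dense and open. For each minimal node $s$ of $\Delta$, the map
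\[
e\longmapsto\big(\widehat{E^x_e}(s)\big)_{x\in X_\alpha}
\]
from $A^{M+1}$ to $A^M$ is not one-to-one. Choose $e\ne e'$ with the same image, and put $\varphi_x(t)=\widehat{E^x_e}(s)$ for all $t\supseteq s$ and $x\in X_\alpha$. Then at every node of $T$ there are two letters admissible for all $x\in X_\alpha$.

\smallskip

{\bf Step 3.} For each finite $\Phi\subseteq X_\alpha$ choose $F_\Phi:\omega\to\omega$ as follows. Whenever $k'\ge F_\Phi(k)$, the pair $(k,k')$ is $\Phi$-wide, and $[k,k')$ contains an index that is $(x,k)$-correct for all $x\in\Phi$.

There are fewer than $\bb$ such functions. So some $F$ with $F(k)>k$ eventually dominates each of them. Put
\[
k^\alpha_0=0,\qquad k^\alpha_{l+1}=F(k^\alpha_l),\qquad \Pi^\alpha_j=[k^\alpha_{5j},k^\alpha_{5j+5}),\qquad \cS_\alpha=\cS_{\Pi^\alpha,\alpha},
\]
and for $x\in X_\alpha$ let
\[
N_x=\bigcup_{j<\omega}\big\{n\in[k^\alpha_{5j+2},k^\alpha_{5j+3}): n\text{ is }(x,k^\alpha_{5j+2})\text{-correct}\big\}.
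\]
Every finite intersection of the sets $N_x$ meets almost all the intervals $\Pi^\alpha_j$. So there is a free ultrafilter $q_\alpha$ that contains every $N_x$ and every $\Pi^\alpha[J]$ with $J\in\cS_\alpha$. Put $q_x=q_\alpha$ and $f_x=q_\alpha\text{-}\lim_nf_{\tau^x_n}$. This completes stage $\alpha$.

\smallskip

Let $G_\xi\subseteq A^Y$ be the set of all $f_\tau$ with $\tau$ of label $\xi$.

\begin{lemma}\label{lem.algebra}
The sequences of functions given by an allowed task have limits in their respective $G_\xi$ along a single free ultrafilter. Moreover $G_\xi=G(\cA_\xi,A)$ for a $\sigma$-algebra $\cA_\xi$ that contains the Borel subsets of $Y$.
\end{lemma}

\begin{proof}
The first assertion holds by construction. In particular $G_\xi$ is countably compact, so it is closed under pointwise convergence of sequences. By the definition of a term, $G_\xi$ contains the continuous functions and is closed under every operation $A^m\to A$, $m<\omega$. Hence the fibres of its members form an algebra $\cA_\xi$ containing the clopen sets, and $G_\xi$ is the set of functions whose fibres lie in $\cA_\xi$. An increasing sequence of sets converges to its union, so $\cA_\xi$ is a $\sigma$-algebra.
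\end{proof}

\begin{lemma}\label{lem.schedules}
Every countable closed set $D$ has two schedules, an inner one and an outer one, such that the spans of the inner schedule are the cores of the outer one. In each of their frames all the generators have the same stage.

If two countable closed sets have no stage in common, then they have schedules of this kind whose unions of spans are disjoint.
\end{lemma}

\begin{proof}
Let $C$ be the set of stages that occur in $D$. Choose $J_\alpha\in\cS_\alpha$, $\alpha\in C$, with the sets $\Pi^\alpha[J_\alpha]$ pairwise disjoint.

Fix $\alpha\in C$ and write $k_l$ for $k^\alpha_l$. For each finite $\Phi\subseteq X_\alpha$, almost all pairs $(k_l,k_{l+1})$ are $\Phi$-wide. Since $D$ is countable, we can choose finite, possibly empty, sets $\Phi_j\subseteq D\cap X_\alpha$ with two properties. Each $x\in D\cap X_\alpha$ belongs to almost all $\Phi_j$, and $(k_l,k_{l+1})$ is $\Phi_j$-wide for $5j\le l<5j+5$.

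For $j\in J_\alpha$, take as inner and outer frames
\[
(k_{5j+1},k_{5j+2},k_{5j+3},k_{5j+4};\Phi_j)\quad\text{and}\quad(k_{5j},k_{5j+1},k_{5j+4},k_{5j+5};\Phi_j).
\]
Both serve $(x,n)$ whenever $x\in\Phi_j$ and $n\in N_x\cap\Pi^\alpha_j$. Since $N_x\cap\Pi^\alpha[J_\alpha]\in q_x$, letting $\alpha$ range over $C$ gives two schedules for $D$.

For the last assertion, apply this construction to the union of the two closed sets and divide the frames according to their stage.
\end{proof}

\subsection{Uncountable powers and products of two factors}

In settings (I) and (II), $L_p$ is the $p$-limit of the coordinate functions $y\mapsto y(n)$. These belong to every $\cA_\xi$. So if a product of some of the $\cA_\xi$ is countably compact, there is a free ultrafilter $p$ such that $L_p$ belongs to all its factors.

\begin{lemma}\label{lem.disjoint}
In settings (I) and (II), $L_p$ cannot be computed over each of two countable closed sets that have no stage in common.
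\end{lemma}

\begin{proof}
By Lemma \ref{lem.schedules}, one of the two sets has a schedule whose union of spans is not in $p$. The letter $0$ is always admissible, so Proposition \ref{prop.omit} $A)$ applies to that set.
\end{proof}

\begin{theorem}\label{thm.uncountable}
Let $\kappa\le\bb$ have uncountable cofinality. There is a $\sigma$-algebra $\cA$ on a set of size $\cc$, containing the singletons, such that $G(\cA,A)$ first fails at $\kappa$ for every compact metrizable space $A$ with at least two points.
\end{theorem}

\begin{proof}
Use setting (I). By Lemmas \ref{lem.glue} and \ref{lem.algebra}, it suffices to show that no $L_p$ belongs to every $\cA_\xi$.

Suppose that $L_p\in\cA_0$. Then $L_p$ is computed over a countable closed set $D$. Each stage that occurs in $D$ uses fewer than $\kappa$ labels, and $\cf\kappa>\omega$. So some label $\xi$ is used at none of these stages.

If $L_p\in\cA_\xi$, then $L_p$ is also computed over a countable closed set $D'$ of generators of label $\xi$. The sets $D$ and $D'$ have no stage in common, which contradicts Lemma \ref{lem.disjoint}.
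\end{proof}

\begin{theorem}\label{thm.two}
There are $\sigma$-algebras $\cA_0,\cA_1$ on $2^\omega$, containing the Borel sets, such that the following holds for every compact metrizable space $A$ with at least two points. The spaces $G(\cA_0,A)^\gamma$ and $G(\cA_1,A)^\gamma$ are countably compact for all $\gamma<\bb$, but $G(\cA_0,A)\times G(\cA_1,A)$ is not countably compact.
\end{theorem}

\begin{proof}
Use setting (II). The powers are countably compact by Lemmas \ref{lem.values} $b)$ and \ref{lem.algebra}. No stage uses both labels, so by Lemma \ref{lem.disjoint} no $L_p$ belongs to $\cA_0\cap\cA_1$. Hence $\cA_0\times\cA_1$ is not countably compact, and we conclude by Lemma \ref{lem.values} $a)$.
\end{proof}

\subsection{Finite powers}

Here we use the second letter provided by Step 2.

\begin{theorem}\label{thm.finite}
Let $A$ be a finite set with at least two elements and let $1\le M<\omega$. There is a $\sigma$-algebra $\cA$ on a Cantor set, containing the Borel sets, such that $G(\cA,A)^M$ is countably compact and $G(\cA,A)^{M+1}$ is not.
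\end{theorem}

\begin{proof}
Use setting (III), and let $G=G(\cA,A)$ be the resulting space. By Lemma \ref{lem.algebra}, $G^M$ is countably compact.

Suppose that $G^{M+1}$ is countably compact. For $i\le M$ and $n<\omega$, let $g^i_n(y)$ be the $i$-th coordinate of $y(n)\in A^{M+1}$. These functions are in $G$. So there is a free ultrafilter $p$ along which all $M+1$ sequences $(g^i_n)_n$ have limits in $G$. The limits are the coordinates of $L_p$. Thus $L_p$ is computed over a countable closed set $D$.

Take the two schedules for $D$ from Lemma \ref{lem.schedules}, and let $W$ be the union of the spans of the inner one. By Step 2, every frame has two admissible letters at every node. If $W\notin p$, apply Proposition \ref{prop.omit} $A)$ to the inner schedule. If $W\in p$, apply Proposition \ref{prop.omit} $B)$ to the outer schedule. Both cases give a contradiction.
\end{proof}

\subsection{Larger powers from P-points}

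Free ultrafilters $p$ and $q$ are \emph{nearly coherent} if $h(p)=h(q)$ for some finite-to-one $h:\omega\to\omega$. Non-isomorphic selective ultrafilters are P-points that are not nearly coherent, and under Martin's Axiom there are $2^{\cc}$ of them \cite{Bl73}. The next theorem needs neither selectivity nor cardinal arithmetic.

\begin{theorem}\label{thm.ppoints}
Let $\kappa$ be regular and uncountable. Suppose that there are P-points $p_\eta$, $\eta<\kappa$, no two of them nearly coherent. Then there is a $\sigma$-algebra $\cA$ such that $G(\cA,A)$ first fails at $\kappa$ for every compact metrizable space $A$ with at least two points.
\end{theorem}

\begin{proof}
We build a system of limits with $\{0,1\}$ as the set of letters and of values, with labels $\xi<\kappa$, and with $\omega_1$ stages. At each stage add a generator $x$ of label $\xi$ for every $\xi\le\eta<\kappa$ and every sequence of earlier terms of label $\xi$. Put $q_x=p_\eta$, define $E^x_e$ as in Step 1 with $r=p_\eta$, and put $\varphi_x=\widehat{E^x_0}$.

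As in Lemma \ref{lem.algebra}, we get $\sigma$-algebras $\cA_\xi$ containing the Borel sets, and $\cA_\xi$ is closed under $p_\eta$-limits for all $\eta\ge\xi$. Since $\kappa$ is regular, Lemma \ref{lem.glue} applies once we show that no $L_p$ belongs to every $\cA_\xi$.

Suppose that some $L_p$ does. It is computed over a countable closed set $D$. Choose $\xi$ above all the $\eta$ used in $D$. Then $L_p$ is also computed over a countable closed set $D'$ of label $\xi$, and no $p_\eta$ is used in both sets. By Proposition \ref{prop.omit} $A)$, it is enough to find schedules for $D$ and $D'$ whose unions of spans are disjoint.

Each $q_x$ is a P-point. So there is $N_x\in q_x$ such that, for every $k$, almost all $n\in N_x$ are $(x,k)$-correct. Write $D\cup D'$ as an increasing union of finite sets $\Phi_l$. Choose $0=k_0<k_1<\cdots$ so that $(k_l,k_{l+1})$ is $\Phi_l$-wide and every $n\in N_x\setminus k_{l+1}$ is $(x,k_l)$-correct, for all $x\in\Phi_l$. Let $h(n)=l$ for $n\in[k_l,k_{l+1})$.

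For $\eta\ne\eta'$, the ultrafilters $p_\eta$ and $p_{\eta'}$ have different images under $\lfloor h/8\rfloor$ and under $\lfloor(h+4)/8\rfloor$. So $h(p_\eta)$ and $h(p_{\eta'})$ have members at distance at least $4$ from each other. These images are P-points, and only countably many $\eta$ are used in $D\cup D'$. Taking pseudo-intersections and removing finite sets, we get $J_\eta\in h(p_\eta)$, for these $\eta$, that are pairwise at distance at least $4$. We may assume that each $J_\eta$ omits $0$ and $1$ and lies in one residue class modulo $4$.

For $l\in J_\eta$ take the frame
\[
\big(k_{l-2},k_{l-1},k_{l+1},k_{l+2};\ \{x\in\Phi_{l-2}:q_x=p_\eta\}\big).
\]
These frames have pairwise disjoint spans. The displayed frame serves $(x,n)$ for each of its generators $x$ and each $n\in N_x\cap[k_l,k_{l+1})$. So the frames belonging to the $\eta$ used in $D$, and those belonging to the $\eta$ used in $D'$, are the required schedules.
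\end{proof}

\subsection{Examples}

The following examples exist in ZFC. We use that $G(\cA,A)$ is dense in $A^Z$ when $\cA$ contains the singletons.

\begin{example}\label{ex.groups}
Let $K$ be a non-trivial compact metrizable group and let $\kappa\le\bb$ have uncountable cofinality. Then $K^{\cc}$ has a dense subgroup that first fails at $\kappa$. If $K$ is finite, the same holds for every finite $\kappa\ge2$.
\end{example}

\begin{proof}
Take $A=K$ in Theorems \ref{thm.uncountable} and \ref{thm.finite}.
\end{proof}

The case $\kappa=\omega$ of Comfort's question is in \cite{To19}. So if $\bb<\aleph_\omega$, the question has a positive answer for every $\kappa\le\bb$.

\begin{example}
Every variety that contains a compact metrizable topological algebra with at least two elements contains two countably compact topological algebras whose product is not countably compact. If it contains a finite algebra with at least two elements, then it contains a countably compact algebra whose square is not countably compact.

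In particular, there is a countably compact Boolean ring with identity whose square is not countably compact. There are also two countably compact absolutely convex subsets of ${\mathbb R}^{\cc}$ whose product is not countably compact.
\end{example}

\begin{proof}
The space $G(\cA,A)$ is a subalgebra of a power of $A$, so Theorems \ref{thm.two} and \ref{thm.finite} apply. For the particular cases take $A={\mathbb Z}_2$ and $A=[-1,1]$.
\end{proof}

The failure of productivity can even be a property of the abstract group.

\begin{example}
Let $\kappa\le\bb$ be finite and at least $2$, or of uncountable cofinality. There is a group $G$ such that $G^\gamma$ admits a countably compact group topology if and only if $\gamma<\kappa$.
\end{example}

\begin{proof}
Let $K$ be a non-trivial finite group with trivial centre, and let $G=G(\cA,K)\subseteq K^Z$ be as in Example \ref{ex.groups}. For $\gamma<\kappa$ the product topology works.

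The group $G^\gamma\subseteq K^{Z\times\gamma}$ contains all finitely supported functions. So the kernel of each coordinate projection is the centralizer of the copy of $K$ at that coordinate. In any Hausdorff group topology this kernel is closed, and it is open because it has finite index. Thus every Hausdorff group topology on $G^\gamma$ is finer than the product topology. For $\gamma\ge\kappa$ it cannot be countably compact.
\end{proof}

\section{Questions and Remarks}

Theorem \ref{thm.finite} does not extend to all compact metrizable $A$. If $A=2^\omega$, then $G(\cA,A)$ is homeomorphic to its countable power, so it cannot first fail at any $\kappa$ with $2\le\kappa\le\omega$.

For finite $A$ we do not know what happens at cardinals of countable cofinality. The proof of Theorem \ref{thm.uncountable} breaks down there, because countably many tasks can use all the labels.

\begin{question}
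Is there in ZFC a $\sigma$-algebra that first fails at $\omega$? Is there one that first fails at $\kappa$, for each $\kappa<\bb$ of countable cofinality?
\end{question}

The bound $\bb$ enters only in Step 3, where one interval partition has to suit all the sequences of a task.

\begin{question}
Does Theorem \ref{thm.uncountable} hold in ZFC for every regular uncountable $\kappa\le\dd$?
\end{question}

A $\sigma$-algebra that contains the singletons is minimal neither in size nor in structure among the possible examples, and our method gives no control over separation properties beyond complete regularity.

\begin{question}
Are there in ZFC two normal countably compact groups whose product is not countably compact?
\end{question}

\end{document}
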